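\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]
\newtheorem*{algorithm}{Algorithm}
\newcommand{\Ep}{{\mathrm{E}}}
\newcommand{\En}{{\mathbb{E}_n}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Pr}{{\mathrm{P}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Critical values beyond the central limit theorem]{Critical Values for Many Moment Inequalities beyond the Central Limit Theorem}
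\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the test of $p$ moment inequalities based on the largest of $p$ Studentized sample means, with no restriction on their correlations. Critical values that adapt to the correlations are usually justified by the high-dimensional central limit theorem, which fails once $\log p$ reaches $n^{1/3}$. We show that the limit for the test itself is $\log p=o(n)$. For bounded or sub-Gaussian data in this range, and with a vanishing fraction of the sample held out, there is a critical value that controls size uniformly over the null and exceeds the exact critical value by at most $o(1)$ when all inequalities bind. For bounded data we find the optimal accuracy. The infeasible exact test can be reproduced with probability tending to one if and only if $\log p=o(\sqrt n)$. Beyond that point the best accuracy for the critical value is $\sqrt{(\log p)/n}$. The lower bounds apply to all tests, and any fixed accuracy is achieved in polynomial time. In contrast, the multiplier and empirical bootstraps can reject a true null with probability tending to one when $\sqrt n\ll\log p\ll n$. The proofs replace Gaussian approximation by an approximate martingale representation of the maximum.
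\end{abstract}
\maketitle

\section{Introduction}

Partially identified models often imply far more moment inequalities than there are observations. Chernozhukov, Chetverikov and Kato \cite{CCK19} showed that such models can be tested with the largest of the individual $t$-statistics, and that the bootstrap gives a critical value adapted to the unknown dependence between the inequalities. Their theory allows the number of inequalities $p$ to grow exponentially in a small power of the sample size $n$. Their motivating examples ask for more. The entry game of \cite{CT09} has $n=2742$ markets and, as noted in \cite{CCK19}, the sharp bounds of \cite{GH11} for that game consist of about $2^{64}$ inequalities. Here $\log^3p$ is about thirty times $n$, while $\log p$ is less than two percent of $n$. In this paper we determine how large $p$ can be before the right critical value can no longer be learned from the data.

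Formally, let $X_1,X_2,\dots$ be i.i.d.\ vectors in $\R^p$ with law $P$ and mean $\mu$. The hypotheses are
\[
H_0:\ \max_{1\le j\le p}\mu_j\le0,\qquad H_1:\ \max_{1\le j\le p}\mu_j>0.
\]
We call $P$ \emph{binding} if $\mu=0$. Let $T$ be the largest $t$-statistic computed from $n$ observations. The \emph{oracle critical value} $c_P(\alpha)$ is the exact $(1-\alpha)$-quantile of $T$ when $P$ is recentered to be binding. It is the quantity that the one-step bootstrap is meant to estimate. We allow the critical value to use $m=o(n)$ further observations. Equivalently, $T$ is computed from all but a vanishing fraction of the sample.

Our main result is a critical value $\hat c$ that controls size uniformly over $H_0$ and is close to $c_P(\alpha)$ at every binding law. For bounded data, the following three statements hold for $\hat c$, and no test can improve any of them.
\begin{enumerate}
\item If $\log p=o(n)$, then $\hat c\le c_P(\alpha)+o_P(1)$.
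\item If $\sqrt n\lesssim\log p=o(n)$, the excess can be of any order larger than $\sqrt{(\log p)/n}$.
\item If $\log p=o(\sqrt n)$, the feasible and oracle tests make the same decision with probability tending to one, and the rejection probability tends to $\alpha$.
\end{enumerate}
The upper bounds are non-asymptotic and cover unbounded data. If $B_n$ is the $L^4$ norm of the largest standardized coordinate, statement (1) holds when $B_n^4\log(pn)=o(n)$. The bootstrap theorem of \cite{CCK19} assumes $B_n^4\log^7(pn)\le Cn^{1-c}$.

The idea is as follows. When $p$ is very large, the location of $T$ depends on fine features of $P$ that neither a Gaussian vector nor a resample reproduces. The fluctuation of $T$ around that location is much simpler. Up to an error of order $\sqrt{(\log p)/n}$, it equals $n^{-1/2}\sum_iw_i^T(X_i-\mu)$ for nonnegative predictable weights $w_i$. The null hypothesis fixes the sign of $w_i^T\mu$. The observed statistic, with this fluctuation removed, therefore reveals its own location. The weights depend on $P$, and the main work is to show that we can do without knowing them.

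The Gaussian approximation of \cite{CCK13} and the associated bootstrap theory have been sharpened in \cite{DZ20,CCKK22,LM26}, and \cite{BSS22} studies inequality selection with many inequalities. Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} bound the Gaussian approximation error for bounded data with arbitrary covariance by $(\log p)^{3/2}/\sqrt n$, up to a logarithm, and show that this order is sharp. Su and Zhao \cite{SZ26} show that Gaussian approximation of self-normalized sums needs $\log p=o(n^{1/3})$ even when correlations are bounded away from one. For bounded data, Chernozhukov and Chetverikov \cite{CC26} validate multiplier critical values when $\log p=o(n^{1/5})$, and when $\log p=o(n^{1/3})$ under such a correlation gap. Sign changes give exact tests for every $p$, but they require symmetric data \cite{KB19}. Sample splitting and online selection \cite{LvdL18,KP24} also allow very large $p$, but they replace $T$ by a different statistic. Austern and Syrgkanis \cite{AS20} observed, for smooth and stable statistics, that knowing the mean can restore consistency of the bootstrap.

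Several of our devices have precedents. The representation of $T$ is a discrete analogue of the Clark--Ocone formula. We bound its remainder through the entropy of the maximizer, as Russo and Van Roy \cite{RVR16} bound regret. Averaging over sample sizes to stabilize a posterior is the pinning argument of \cite{M08}, and the passage from tests to an estimator follows \cite{DL91}. Our anti-concentration bound is a Studentized relative of the boundary estimates in \cite{K14,OST22,CCKK26}. The polynomial-time algorithm resembles the higher-order corrections of \cite{RLTV08}.

Section \ref{sec:stat} introduces the statistic and the conditions. Section \ref{sec:cv} gives the critical value, the lower bound and the algorithm. Section \ref{sec:power} treats power. All proofs are in the Appendix.

\subsection{Notation and convention}
We assume $n,p\ge2$, fix $\alpha\in(0,1/2)$, and put $L=\log(pn)$. We write $\En[z_i]=n^{-1}\sum_{i=1}^nz_i$ and $X_1^k=(X_1,\dots,X_k)$. The $L^2$ norm of a random variable is $\|\cdot\|$, the $\ell_1$ norm of a vector is $|\cdot|_1$, and $[x]_M=(x\wedge M)\vee(-M)$. A ratio with zero denominator is zero. Unless stated otherwise, $C$ denotes a constant that depends only on $\alpha$ and may change between occurrences.

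\section{Test statistic}\label{sec:stat}

We observe $X_1,\dots,X_{n+m}$, where $1\le m\le n$. Let $\sigma_j^2=\Var(X_{1j})\in(0,\infty)$ and $Z_{ij}=(X_{ij}-\mu_j)/\sigma_j$. With $\hat\mu_j=\En[X_{ij}]$ and $\hat\sigma_j^2=\En[(X_{ij}-\hat\mu_j)^2]$, define
\[
T=\max_{j\le p}\frac{\sqrt n\hat\mu_j}{\hat\sigma_j},\qquad T^0=\max_{j\le p}\frac{\sqrt n(\hat\mu_j-\mu_j)}{\hat\sigma_j},
\]
and let $c_P(\alpha)=\inf\{c\ge0:\Pr(T^0>c)\le\alpha\}$.

Our conditions involve one parameter $\eta\in(0,1]$. With $K=\eta\sqrt{n/L}$, they are
\begin{equation}\label{eq:cond}
\max_{j\le p}\Ep[Z_{1j}^4]\le K^2,\qquad \Ep\Big[\max_{j\le p}\En\big[Z_{ij}^21\{|Z_{ij}|>K\}\big]\Big]\le\eta^2.
\end{equation}
They imply $K\ge1$, that is, $\eta\ge\sqrt{L/n}$. Let $\cP(\eta)$ be the class of laws that satisfy \eqref{eq:cond} and are dominated by a given $\sigma$-finite measure $\lambda$. Domination is used only to invoke the minimax theorem, and no constant depends on $\lambda$. One may take $\lambda$ to be Lebesgue measure plus counting measure on $\mathbb Q^p$, or the image of such a measure under the moment functions.

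\begin{remark}[Primitive conditions]\label{rem:prim}
Condition \eqref{eq:cond} holds in the following cases, provided that $L\le n$ and the stated $\eta$ is at most one.

(a) If $|Z_{1j}|\le B$ for all $j$, take $\eta=B\sqrt{L/n}$.

(b) If $\Ep\exp(Z_{1j}^2/B^2)\le2$ for all $j$, take $\eta=3B^2\sqrt{(L/n)\log(en/L)}$. Indeed, $\Ep\exp(Z_{1j}^21\{|Z_{1j}|>K\}/2B^2)\le1+2e^{-K^2/2B^2}$, so the second expectation in \eqref{eq:cond} is at most $2B^2(L/n+2e^{-K^2/2B^2})\le6B^2L/n$.

(c) If $B_n^4=\Ep[\max_jZ_{1j}^4]$, take $\eta=(B_n^4L/n)^{1/4}$, so that $K^2=B_n^4/\eta^2$.

For fixed $B$, the condition $\log p=o(n)$ gives $\eta\to0$ in (a) and (b).
\end{remark}

\section{Critical values}\label{sec:cv}

\subsection{Construction}
Fix $\epsilon,\gamma\in(0,1]$. They are the tolerances in the critical value and in the level. For $c\ge0$ and $h>0$, consider the classes
\begin{align*}
\cA(c,h)&=\{P\in\cP(\eta):\ \mu\le0,\ \Pr(T\ge c+h)\ge\alpha+\gamma\},\\
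\cB(c)&=\{P\in\cP(\eta):\ \mu=0,\ \Pr(T>c)\le\alpha\}.
\end{align*}
Take a test based on $X_1^{n+m}$ that minimizes $\sup_{\cA(c,h)}\Ep\phi+\sup_{\cB(c)}\Ep[1-\phi]$, and round it to $\phi_{c,h}\in\{0,1\}$. If $\cA(c,h)$ is empty, put $\phi_{c,h}=1$. The outcome $\phi_{c,h}=1$ indicates that $c$ is high enough. These tests do not depend on $P$. The core of the paper is the proof that their errors are small. We combine them as follows.

\begin{algorithm}[Critical value with radius $\bar h\ge1$]\
\begin{enumerate}
\item[1.] Let $h_k=2^k\epsilon$, and let $\bar k$ be the first $k\ge0$ with $h_k\ge\bar h$.
\item[2.] Accept $c\in\{0,\epsilon,2\epsilon,\dots\}$ if $c\ge T-\bar h$ and $\phi_{c(k),h_k}=1$ for all $0\le k\le\bar k$, where $c(k)=h_k\lceil c/h_k\rceil$.
\item[3.] Let $\hat c$ be the smallest accepted value plus $2\epsilon$, with $\min\emptyset=\infty$.
\end{enumerate}
\end{algorithm}

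\begin{theorem}[Validity and accuracy]\label{thm:main}
Let $\bar h=1\vee(\gamma/\eta)$ and
\[
\Delta=\frac{n}{m}\cdot\frac{\eta}{\epsilon\gamma}.
\]
For every $P\in\cP(\eta)$ that satisfies $H_0$,
\begin{equation}\label{eq:size}
\Pr(T>\hat c)\le\alpha+C(\gamma+\Delta).
\end{equation}
If $P$ is binding, then also
\begin{gather}
\Pr\big(c_P(\alpha+\gamma)\le\hat c\le c_P(\alpha)+3\epsilon\big)\ge1-C\Delta,\label{eq:acc}\\
\Pr\big(1\{T>\hat c\}\ne1\{T>c_P(\alpha)\}\big)+|\Pr(T>\hat c)-\alpha|\le C(\gamma+\Delta+\epsilon\sqrt L).\label{eq:equiv}
\end{gather}
\end{theorem}

\begin{remark}[Choice of parameters]\label{rem:choice}
If $\eta/\epsilon\to0$, take $\gamma\asymp m/n\asymp(\eta/\epsilon)^{1/3}$. Then $m=o(n)$ and the errors in \eqref{eq:size} and \eqref{eq:acc} vanish. If $\eta\sqrt L\to0$, take $\gamma\asymp m/n\asymp\epsilon\sqrt L\asymp(\eta\sqrt L)^{1/4}$. Then the error in \eqref{eq:equiv} vanishes too.
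\end{remark}

\begin{remark}[Moment equalities]
Applied to $(X_i,-X_i)$, the theorem calibrates the two-sided max test of $\mu=0$. In that problem every null law is binding, so \eqref{eq:acc} and \eqref{eq:equiv} hold throughout the null.
\end{remark}

\subsection{Sharpness}
The next result shows that no test can follow the oracle more closely and keep its size.

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that $\liminf_n(\log p)/\sqrt n>0$, and let $M>0$. There are binding laws $P_n,Q_n$ on $\{-1,1\}^p$ with the following property. If tests $\phi_n\in\{0,1\}$, possibly randomized and based on $X_1^{2n}$, satisfy
\[
\Pr_{P_n}\Big(T>c_{P_n}(\alpha)+M\sqrt{1\wedge(\log p)/n},\ \phi_n=0\Big)\to0,
\]
then $\liminf_n\Pr_{Q_n}(\phi_n=1)\ge3/4$.
\end{theorem}

To combine the two theorems, fix $B\ge1$ and let $\lambda$ charge every point of $\{-1,1\}^p$. Consider all laws dominated by $\lambda$ with $\max_j|Z_{1j}|\le B$. Call a sequence $\epsilon_n\ge0$ \emph{attainable} if there are critical values $\hat c$, using $m\le n$ further observations, such that
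\[
\limsup_n\sup_{P:\,\mu\le0}\Pr(T>\hat c)\le\alpha,\qquad\sup_{P:\,\mu=0}\Pr\big(c_P(\alpha)+\epsilon_n<T\le\hat c\big)\to0.
\]

\begin{corollary}[Exact thresholds]\label{cor:sharp}\
\begin{enumerate}
\item Some sequence $\epsilon_n\to0$ is attainable if and only if $\log p=o(n)$.
\item If $\sqrt n\lesssim\log p=o(n)$, then $\epsilon_n$ is attainable if and only if $\epsilon_n\sqrt{n/\log p}\to\infty$.
\item The sequence $\epsilon_n=0$ is attainable if and only if $\log p=o(\sqrt n)$.
\end{enumerate}
In each attainable case, $m=o(n)$ suffices.
\end{corollary}

Sufficiency follows from Theorem \ref{thm:main} and Comments \ref{rem:prim}(a) and \ref{rem:choice}. Necessity follows from Theorem \ref{thm:lower}, applied along a subsequence.

\begin{remark}[The bootstrap in this range]
Let $\sqrt n\ll d\ll n$ and $p=2^{4d}$. With probability $d/n$, let $X_i$ consist of independent random signs. Otherwise let all its coordinates equal one random sign. There are $(1+o_P(1))d$ observations of the first kind, and with probability tending to one every sign pattern on them occurs in some coordinate. The other observations contribute $O_P(1)$ to each statistic, and $\max_j|\hat\mu_j|=o_P(1)$. Hence $T=(1+o_P(1))d/\sqrt n$. A bootstrap statistic instead adds up the absolute values of the centered bootstrap weights on the observations of the first kind. The Gaussian multiplier and empirical bootstrap critical values are therefore $(\sqrt{2/\pi}+o_P(1))d/\sqrt n$ and $(2/e+o_P(1))d/\sqrt n$. Both tests reject this true null with probability tending to one. The Bonferroni critical value has order $\sqrt d$, which is too large by an unbounded factor.
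\end{remark}

\subsection{A polynomial-time method}
The minimax tests $\phi_{c,h}$ are not explicit. For any fixed accuracy they can be replaced by explicit tests, built from repeated regressions of jackknife values on the moment functions. Appendix \ref{app:alg} gives the algorithm.

\begin{theorem}[Computability]\label{thm:alg}
Fix $B\ge1$ and $\epsilon,\delta\in(0,1)$. There is a randomized algorithm that computes a critical value $\hat c$ with $m\le\delta n$ in at most $(np)^{C'}$ elementary operations, where $C'$ depends only on $\alpha,B,\epsilon,\delta$, and that has the following property. If $\log p=o(n)$, then uniformly over all laws with $|X_{1j}|\le B$ and $\sigma_j\ge1$ for all $j$,
\begin{align*}
\Pr(T>\hat c)&\le\alpha+\epsilon+o(1)&&\text{under }H_0,\\
\Pr(\hat c>c_P(\alpha)+\epsilon)&\le\epsilon+o(1)&&\text{if $P$ is binding.}
\end{align*}
\end{theorem}

The exponent $C'$ is large. The theorem shows that there is no computational barrier below $\log p=o(n)$ at fixed accuracy. It is not a proposal for applied work.

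\section{Power}\label{sec:power}

Suppose that the law of $X_1^{n+m}$ is contiguous to its law under binding $P_n\in\cP(\eta)$. This allows mixtures of alternatives. If $\Delta\to0$, then \eqref{eq:acc} shows that $\hat c\le c_{P_n}(\alpha)+3\epsilon$ with probability tending to one under the alternative as well. If the bound in \eqref{eq:equiv} vanishes, our test has the same local power as the test that knows $c_{P_n}(\alpha)$.

For all other alternatives we add a sample-splitting step. Let $\hat\jmath$ be the first index attaining $T$, and let $\check\mu$ be the mean of $X_{n+1},\dots,X_{n+m}$. Put $\omega=\sqrt{n/(m\gamma)}$ and
\[
\check c=\sqrt n(\hat\mu_{\hat\jmath}-\check\mu_{\hat\jmath})/\hat\sigma_{\hat\jmath}+2\omega,\qquad\tilde c=\hat c\wedge\check c.
\]

\begin{theorem}[Uniform consistency at the oracle threshold]\label{thm:power}
In the setting of Theorem \ref{thm:main}, the bounds \eqref{eq:size} and \eqref{eq:equiv} remain true for $\tilde c$. For every $P\in\cP(\eta)$, whatever its mean,
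\[
\Pr(\tilde c>c_P(\alpha)+5\omega)\le C(\gamma+\Delta).
\]
Moreover, $\Pr(T>\tilde c)\ge1-C(\gamma+\Delta)$ whenever
\[
\max_{j\le p}\sqrt n\mu_j/\sigma_j\ge(1+\gamma)(c_P(\alpha)+6\omega).
\]
\end{theorem}

\begin{remark}[Discussion]
When $\eta/\epsilon\to0$, we may let $\omega$ diverge as slowly as we wish. The detection threshold $\sqrt{2\log p}$ of \cite[Theorem 5.1]{CCK19} is then replaced by essentially $c_P(\alpha)$, which is always $O(\sqrt L)$ and can be much smaller under dependence. We do not claim an $o(1)$ excess over the oracle at laws that are not contiguous to a binding law. There the guarantee is the slowly diverging term $5\omega$.
\end{remark}

\appendix

\section{Proofs}

Theorems \ref{thm:main} and \ref{thm:power} are trivial unless $\Delta$ is small, and $\eta\le\Delta$. In Theorem \ref{thm:alg} we have $\eta\to0$. So whenever \eqref{eq:cond} is assumed, we take $\eta$ to be smaller than a suitable constant depending on $\alpha$. Write
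\begin{gather*}
Z_{ij}^\flat=[Z_{ij}]_K,\qquad Z_{ij}^\sharp=Z_{ij}-Z_{ij}^\flat,\qquad\bar Z_j=\En[Z_{ij}],\qquad s_j=\hat\sigma_j/\sigma_j,\\
\zeta=1\wedge\max_j(|\bar Z_j|+|s_j-1|),\qquad\Omega_0=\{\min_js_j\ge1/2\},\qquad g(x)=x_+\wedge1.
\end{gather*}
Note that $\|Z_{1j}^\sharp\|\le\eta$ by \eqref{eq:cond}.

\subsection{Technical tools}

\begin{lemma}\label{lem:tools}
(i) \cite{Kraft55} For dominated families of laws $\cA$ and $\cB$, the minimum over tests $\phi\in[0,1]$ of $\sup_\cA\Ep\phi+\sup_\cB\Ep[1-\phi]$ equals the supremum of $\int dQ\wedge dQ'$ over finite mixtures $Q$ from $\cA$ and $Q'$ from $\cB$.

(ii) \cite{T94} Let $F$ be a function of independent uniform signs, and let $D_lF$ be its change when sign $l$ is flipped. Then
\[
\Var(F)\le C\sum_l\frac{\|D_lF\|^2}{1+\log(\|D_lF\|/\Ep|D_lF|)}.
\]

(iii) Let $J$ take at most $N$ values, and let $\rho_i$ be its conditional laws along a filtration. Then $\sum_i\Ep|\rho_i-\rho_{i-1}|_1^2\le2\log N$.

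(iv) \cite{KW97} Let $\cW$ be the convex hull of $v_1,\dots,v_N\in\R^p$. Let $x_i\in\R^p$ and $y_i\in\R$, with $|v_l^Tx_i|\le\Lambda$. Let $\hat w_i$ be the average of the $v_l$ with weights proportional to $\exp\{(2\Lambda^2)^{-1}\sum_{k<i}(y_k-\hat w_k^Tx_k)v_l^Tx_k\}$. Then for every $w\in\cW$,
\[
\sum_i(y_i-\hat w_i^Tx_i)^2\le2\sum_i(y_i-w^Tx_i)^2+8\Lambda^2\log N.
\]
\end{lemma}

Part (iii) is Pinsker's inequality together with the chain rule for entropy. For the constants in (iv), Hoeffding's lemma shows that step $i$ lowers the relative entropy of the coefficients of $w$ with respect to the current weights by at least $\{(y_i-\hat w_i^Tx_i)^2/2-(y_i-w^Tx_i)^2\}/(4\Lambda^2)$.

\begin{lemma}\label{lem:basic}
Under \eqref{eq:cond},
\[
\|\max_j|\bar Z_j|\|+\|\zeta\|\le C\eta,\qquad\Pr(\Omega_0^c)\le n^{-4},\qquad\Ep\max_j\sqrt n|\bar Z_j|\le C\sqrt L.
\]
Moreover, $\Pr(T^0>\bar c)\le C\eta<\alpha$, where $\bar c=C_0\sqrt L$ and $C_0$ is universal.
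\end{lemma}

\begin{proof}
Let $Y=\max_j\En[Z_{ij}^21\{|Z_{ij}|>K\}]$, so that $\Ep Y\le\eta^2$. For $k=1,2$, let $V_k=\max_j|\En[(Z_{ij}^\flat)^k]-\Ep(Z_{1j}^\flat)^k|$. The variable $(Z_{ij}^\flat)^k/K^{k-1}$ is bounded by $K$ and has second moment at most one. By Bernstein's inequality and a union bound,
\[
V_1\le C\sqrt{L/n},\qquad V_2\le C\eta,
\]
both in $L^2$ and with probability at least $1-n^{-4}$. Also,
\[
|\bar Z_j|\le V_1+\min\{\sqrt Y+\eta,\ (Y+\eta^2)/K\},\qquad|s_j-1|\le V_2+Y+\eta^2+\bar Z_j^2.
\]
Since $\Ep(Y\wedge1)^2\le\eta^2$ and $\sqrt n/K=\sqrt L/\eta$, the first and third bounds follow. Clipping does not increase a sample variance, so $s_j^2\ge1-\eta^2-V_2-(V_1+\eta)^2$. This gives the second bound. The last assertion follows from the same inequalities and $\Pr(Y>\eta)\le\eta$.
\end{proof}

\subsection{A martingale representation}

\begin{lemma}\label{lem:rep}
Assume \eqref{eq:cond}. Let $0\le c\le\bar c$, $h>0$ and $\psi=g((T-c)/h)$. Then
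\begin{equation}\label{eq:rep}
\psi-\Ep\psi=\frac1{h\sqrt n}\sum_{i=1}^nw_i^TZ_i+R,\qquad\|R\|\le C\eta(1+1/h),
\end{equation}
where $w_i\in[0,1]^p$ depends only on $P$ and $X_1^{i-1}$, and $|w_i|_1\le1$. Consequently,
\begin{equation}\label{eq:conc}
\Pr(T\le c)\Pr(T\ge c+h)\le\Var(\psi)\le C(h^{-2}+\eta^2).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1} (Reduction to a maximum of sums). Let $k=(j,u,v)$ range over $j\le p$ and the multiples $u\in[-1,1]$ and $v\in[1/2,2]$ of $1/n$. Write $j(k)=j$. There are at most $e^{CL}$ such indices. Put
\[
W_k=\frac{\sqrt n\hat\mu_j}{\sigma_j}-\frac c2\Big(\frac{\En[(Z_{ij}-u)^2]}v+v\Big),\qquad W=\max_kW_k.
\]
Half of the expression in parentheses equals $s_j+\{(s_j-v)^2+(\bar Z_j-u)^2\}/(2v)$. Hence, on $\{\zeta\le1/2\}$,
\begin{equation}\label{eq:lin}
\Big|W-\max_js_j\big(\sqrt n\hat\mu_j/\hat\sigma_j-c\big)\Big|\le2c/n^2\le\eta.
\end{equation}
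The function $g$ is monotone, and $|g(sx)-g(x)|\le2|s-1|$ for $s\ge1/2$. Thus $|\psi-g(W/h)|\le2\zeta+\eta/h$ everywhere. By Lemma \ref{lem:basic}, it is enough to represent $g(W/h)$.

We have $W_k-\Ep W_k=n^{-1/2}\sum_if_k(X_i)$, where
\[
f_k(X_i)=Z_{ij}+e_k(X_i),\qquad e_k(X_i)=\frac{c}{2v\sqrt n}\{1+u^2-(Z_{ij}-u)^2\}.
\]
By the fourth moment bound in \eqref{eq:cond},
\begin{equation}\label{eq:e}
e_k\le2\bar c/\sqrt n\le C\eta,\qquad\|e_k(X_1)\|\le\bar c(K+2)/\sqrt n\le C\eta.
\end{equation}

{\bf Step 2} (Martingale differences of a maximum). Fix $b\in\{0,h\}$ and let $M=W\vee b$. Add an index $0$ with $W_0=b$, for which all summands are zero. Let $\kappa^*$ be the first maximizer in the definition of $W$. Let $\kappa=\kappa^*$ if $W>b$, and $\kappa=0$ otherwise. Let $\rho_i$ be the law of $\kappa$ given $X_1^i$, let $f=(f_k)_k$, and put
\[
d_i=\sqrt n\big(\Ep[M\mid X_1^i]-\Ep[M\mid X_1^{i-1}]\big),\qquad\xi_i=(\rho_i-\rho_{i-1})^Tf(X_i).
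\]
Replace $X_i$ by an independent copy $X_i'$ to obtain $M'$ and $\kappa'$. Since $\kappa$ and $\kappa'$ are maximizers,
\[
f_{\kappa'}(X_i)-f_{\kappa'}(X_i')\le\sqrt n(M-M')\le f_\kappa(X_i)-f_\kappa(X_i').
\]
Take expectations given $X_1^i$. The middle term gives $d_i$, and the right side gives $\rho_i^Tf(X_i)$. On the left, the first term gives $\rho_{i-1}^Tf(X_i)$ and the second gives $\Ep[f_\kappa(X_i)\mid X_1^{i-1}]=\Ep[\xi_i\mid X_1^{i-1}]$. Therefore
\[
-\Ep[\xi_i\mid X_1^{i-1}]\le d_i-\rho_{i-1}^Tf(X_i)\le\xi_i,
\]
and so $\|d_i-\rho_{i-1}^Tf(X_i)\|^2\le2\|(\xi_i)_+\|^2$.

{\bf Step 3} (Entropy bound). Put $r_k(X_i)=Z^\sharp_{i,j(k)}+e_k(X_i)$. By \eqref{eq:e},
\[
\xi_i\le K|\rho_i-\rho_{i-1}|_1+\Ep\big[|Z^\sharp_{i,j(\kappa)}|\bigm|X_1^i\big]+C\eta+|\rho_{i-1}^Tr(X_i)|.
\]
We sum the second moments of these terms over $i$. The first gives at most $CK^2L=Cn\eta^2$, by Lemma \ref{lem:tools}(iii). The second gives at most $\Ep\max_j\sum_i(Z_{ij}^\sharp)^2\le n\eta^2$. The last gives at most $n\max_k\|r_k(X_1)\|^2\le Cn\eta^2$, because $\rho_{i-1}$ is independent of $X_i$. For the same reason, $\|\rho_{i-1}^Te(X_i)\|\le C\eta$. By orthogonality of martingale differences,
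\[
\Big\|M-\Ep M-\frac1{\sqrt n}\sum_{i,j}\Pr\big(W>b,\ j(\kappa^*)=j\mid X_1^{i-1}\big)Z_{ij}\Big\|\le C\eta.
\]
Finally, $g(W/h)=1+\{(W\vee0)-(W\vee h)\}/h$. Subtracting the two representations gives \eqref{eq:rep} with $w_{ij}=\Pr(0<W\le h,\ j(\kappa^*)=j\mid X_1^{i-1})$. Since $\|w_i^TZ_i\|\le1$, \eqref{eq:conc} follows.
\end{proof}

\begin{lemma}[Anti-concentration]\label{lem:anti}
Under \eqref{eq:cond}, $\Pr(c\le T\le c+h)\le Ch\sqrt L$ for $0\le c\le\bar c$ and $h\ge\eta$.
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. By \eqref{eq:lin} and $\Pr(\zeta>1/2)\le C\eta^2$, it suffices to bound $\Pr(|W|\le2h)$. Let $\chi(x)=g((x+2h)/(6h))$, and let $W^{(i)}$ be $W$ with $X_i$ replaced by $X_i'$. Then $\sqrt n(W^{(i)}-W)\ge f_{\kappa^*}(X_i')-f_{\kappa^*}(X_i)$. By exchangeability, \eqref{eq:e} and Lemma \ref{lem:basic},
\begin{align*}
\sum_i\Ep\big[(\chi(W^{(i)})-\chi(W))(W^{(i)}-W)\big]&=2\sum_i\Ep\big[\chi(W)(W-W^{(i)})\big]\\
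&\le2\Ep\big[\chi(W)\sqrt n\,\En[f_{\kappa^*}(X_i)]\big]\le C\sqrt L.
\end{align*}
The integrands on the left are nonnegative. Since $\chi$ has slope $1/(6h)$ on $[-2h,4h]$ and $h\sqrt n\ge K$, the left side is at least
\[
\frac1{6h}\Ep\Big[1\{|W|\le2h\}\min_k\En[a_k(X_i)]\Big],\qquad a_k(x)=\Ep\big[\{(f_k(X_1')-f_k(x))_+\wedge2K\}^2\big].
\]
By symmetry and the triangle inequality,
\[
2\Ep a_k(X_1)=\big\||f_k(X_1)-f_k(X_2)|\wedge2K\big\|^2\ge\big(\|Z_{1j}^\flat-Z_{2j}^\flat\|-C\eta\big)^2\ge1.
\]
As $0\le a_k\le4K^2$, the Chernoff bound gives
\[
\Pr\big(\min_k\En[a_k(X_i)]<1/4\big)\le\exp\{CL-L/(64\eta^2)\}\le1/n.
\]
Hence $\Pr(|W|\le2h)\le Ch\sqrt L+1/n$.
\end{proof}

\subsection{Separating the two classes}

\begin{lemma}\label{lem:sep}
For all $c\ge0$ and $h>0$,
\[
\sup_{\cA(c,h)}\Ep\phi_{c,h}+\sup_{\cB(c)}\Ep[1-\phi_{c,h}]\le C\Big(\frac{n\eta}{mh\gamma}+\frac{\eta^2}{\gamma^2}\Big).
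\]
\end{lemma}

\begin{proof}
We may assume that both classes are nonempty. Since $T\le T^0$ under $H_0$, Lemma \ref{lem:basic} then gives $c\le\bar c$.

Let $A\in\{0,1\}$ be a fair coin. Draw $P$ from a finitely supported prior, on $\cA(c,h)$ if $A=1$ and on $\cB(c)$ if $A=0$. Then draw the data from $P$. In this proof $\Ep$ refers to the joint law. Put
\[
\pi_N=\Ep[A\mid X_1^N],\qquad v_N=\Ep[\pi_N(1-\pi_N)]=\|A-\pi_N\|^2,\qquad D_N=\pi_N-\pi_{N-1}.
\]
The two mixtures satisfy $\int dQ\wedge dQ'\le4v_{n+m}$, and $v_N$ is nonincreasing. Rounding a test at most doubles its errors. By Lemma \ref{lem:tools}(i), it therefore suffices to bound $\bar v=m^{-1}\sum_{N=n+1}^{n+m}v_N$. Fix $n<N\le n+m$, and let $\mathcal G=\sigma(A,P,X_1^{N-1})$.

{\bf Step 1} (Reduction to the last observation). Let $\psi$ be as in Lemma \ref{lem:rep} and let $\theta=\Ep[\psi\mid P]$. Then $\theta\ge\alpha+\gamma$ if $A=1$, and $\theta\le\alpha$ if $A=0$. Since $A-\pi_N$ is orthogonal to functions of $X_1^N$,
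\[
\gamma v_N=\gamma\Ep[A(1-\pi_N)]\le\Ep[(A-\pi_N)(\theta-\alpha)]=\Ep[(\pi_N-A)(\psi-\theta)].
\]
Insert \eqref{eq:rep}, and note that $\Ep[Aw_i^TZ_i]=0$. The posterior $\pi_N$ is symmetric in $X_1,\dots,X_N$. Exchanging $X_i$ and $X_N$ therefore gives
\[
\Ep[\pi_Nw_i^TZ_i]=\Ep[\pi_Nw_i^TZ_N]=\Ep[D_Nw_i^TZ_N].
\]
With $\bar w=n^{-1}\sum_{i\le n}w_i$, which does not depend on $N$, we obtain
\begin{equation}\label{eq:v}
\gamma v_N\le\sqrt{v_N}\,\|R\|+\frac{\sqrt n}h\Ep[D_N\bar w^TZ_N].
\end{equation}

{\bf Step 2} (Removing the unknown standardization). For $M\in\{K,n\}$, define the statistics $\hat Z_j^M=[(X_{Nj}-\hat\mu_j)/\hat\sigma_j]_M$. On $\Omega_0$,
\[
|\hat Z_j^M-Z_{Nj}|\le2\zeta|Z_{Nj}|+2|\bar Z_j|+|Z_{Nj}^\sharp|.
\]
Off $\Omega_0$, the difference is at most $n+|Z_{Nj}|$. Condition on $\mathcal G$ and apply Lemma \ref{lem:basic}. For every $\mathcal G$-measurable $w$ with $|w|_1\le1$, this gives
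\begin{equation}\label{eq:stand}
\|w^T(\hat Z^M-Z_N)\|\le C\eta.
\end{equation}

{\bf Step 3} (Removing the unknown weights). Let $\rho_N=\Ep[\bar w\mid X_1^N]$. Using \eqref{eq:stand} first with $w=\bar w$ and then with $w=\rho_{N-1}$,
\begin{align}
\Ep[D_N\bar w^TZ_N]&\le\Ep[D_N\rho_N^T\hat Z^K]+C\eta\|D_N\|\notag\\
&\le\Ep[D_N\rho_{N-1}^T\hat Z^n]+C\eta\|D_N\|+K\|D_N\|\,\big\||\rho_N-\rho_{N-1}|_1\big\|.\label{eq:pin}
\end{align}
Draw $J\in\{0,1,\dots,p\}$ so that, given everything else, $J=j$ with probability $\bar w_j$ for $j\ge1$. Then $\rho_N$ lists the conditional probabilities of $J=1,\dots,p$ given $X_1^N$. By Lemma \ref{lem:tools}(iii),
\begin{equation}\label{eq:info}
\sum_N\Ep|\rho_N-\rho_{N-1}|_1^2\le2\log(p+1)\le2L.
\end{equation}

{\bf Step 4} (Use of the null hypothesis). The first term in \eqref{eq:pin} equals $\Ep[(A-\pi_{N-1})\rho_{N-1}^T\hat Z^n]$. Let $b_j(t)=[(t-\hat\mu_j)/\hat\sigma_j]_n$, which is nondecreasing in $t$. Since $|x-[x]_n|\le x^2/n$, on $\Omega_0$ we have
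\[
|\Ep[\hat Z_j^n\mid\mathcal G]-b_j(\mu_j)|\le8(1+\bar Z_j^2)/n.
\]
Off $\Omega_0$, this difference is at most $2n$. Next, $\sum_j\rho_{N-1,j}b_j(0)$ is a function of $X_1^{N-1}$, so it is orthogonal to $A-\pi_{N-1}$. Hence
\[
\Ep[D_N\rho_{N-1}^T\hat Z^n]\le\Ep\Big[(A-\pi_{N-1})\sum_j\rho_{N-1,j}\{b_j(\mu_j)-b_j(0)\}\Big]+\frac Cn\le\frac Cn.
\]
The last inequality holds because $\rho_{N-1}\ge0$, while $\mu\le0$ if $A=1$ and $\mu=0$ if $A=0$.

{\bf Step 5} (Conclusion). We have $\sum_N\|D_N\|^2\le1$. By \eqref{eq:pin}, \eqref{eq:info} and the Cauchy--Schwarz inequality,
\[
\sum_N\Ep[D_N\bar w^TZ_N]\le C(m/n+\eta\sqrt m+K\sqrt L)\le C\eta\sqrt n.
\]
Averaging \eqref{eq:v} over $N$ gives $\gamma\bar v\le\sqrt{\bar v}\|R\|+Cn\eta/(mh)$. Thus
\[
\bar v\le C\Big(\frac{\eta^2}{\gamma^2}+\frac{\eta^2}{h^2\gamma^2}+\frac{n\eta}{mh\gamma}\Big).
\]
Since $\bar v\le1$, the middle term can be absorbed into the last one.
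\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first analyze the algorithm of Section \ref{sec:cv} for general tests. Let $q=\inf\{c\ge0:\Pr(T>c)\le\alpha+\gamma\}$.

\begin{lemma}\label{lem:search}
Suppose that both error probabilities of each $\phi_{c,h_k}$ are at most $\beta_k$. Put $\beta=\sum_{k\le\bar k}\beta_k+\bar h^{-2}+\eta^2$. Then $\Pr(\hat c<q)\le C\beta$ under $H_0$, and $\Pr(\hat c>c_P(\alpha)+3\epsilon)\le C\beta$ if $P$ is binding.
\end{lemma}

\begin{proof}
Under $H_0$ we have $q\le c_P(\alpha)\le\bar c$. For the first claim we may assume $q>0$, so that $\Pr(T\ge q)\ge\alpha+\gamma$. If $\hat c<q$, some accepted $c$ satisfies $q-c>2\epsilon$.

If $q-c>2\bar h$, then $q>2\bar h$ and $T\le q-\bar h$. By \eqref{eq:conc}, this has probability at most $C(\bar h^{-2}+\eta^2)$. Otherwise, $2h_k<q-c\le4h_k$ for some $k\le\bar k$. Then $c(k)$ is one of at most three multiples of $h_k$ in $[q-4h_k,q-h_k)$. For each of them $P\in\cA(c(k),h_k)$, and yet $\phi_{c(k),h_k}=1$. This has probability at most $3\sum_k\beta_k$.

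Now let $P$ be binding and let $c=\epsilon\lceil c_P(\alpha)/\epsilon\rceil$. Then $P\in\cB(c(k))$ for every $k$. Also $\Pr(T>c+\bar h)\le C(\bar h^{-2}+\eta^2)$, by \eqref{eq:conc} at $c_P(\alpha)$. So $c$ is accepted with probability at least $1-C\beta$.
\end{proof}

To prove the theorem, assume $\Delta\le1$. Then $\bar h=\gamma/\eta$ and $\epsilon\ge\eta$. Since $\bar k+1\le C\bar h/\epsilon$, Lemma \ref{lem:sep} gives
\[
\beta\le C\sum_{k\le\bar k}(2^{-k}\Delta+\bar h^{-2})\le C\Delta.
\]
Lemma \ref{lem:search} now yields \eqref{eq:size}. It also yields \eqref{eq:acc}, because $q=c_P(\alpha+\gamma)$ for binding $P$.

For \eqref{eq:equiv}, the scalar Berry--Esseen inequality and $\Ep|Z_{11}|^3\le K$ give $\Pr(T>0)\ge1/2-C\eta>\alpha$. Hence $\Pr(T\ge c_P(\alpha))\ge\alpha$. By Lemma \ref{lem:anti},
\[
\alpha-C\epsilon\sqrt L\le\Pr(T>c_P(\alpha)+3\epsilon)\le\Pr(T>q)\le\alpha+\gamma.
\]
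On the event in \eqref{eq:acc}, both $\hat c$ and $c_P(\alpha)$ lie between these two thresholds. This proves \eqref{eq:equiv}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Let $d=\lfloor(n\wedge\log p)/10\rfloor$, so that $n/d=O(d)$. Index the coordinates by pairs $(j,k)$ with $j\le2^d$ and $k\le2^{4d}$, and repeat coordinates to reach $p$. For $\ell\in[d,2d]$, let each observation be of type I, II or III with probabilities $\ell/n$, $(2d-\ell)/n$ and $1-2d/n$. According to its type, let $X_{i,(j,k)}$ equal $\varepsilon'_{ik}$, $\varepsilon''_i$ or $\varepsilon_{ij}$, where all these variables are independent uniform signs. This law is binding.

The maximum $S=\max_{j,k}\sum_{i\le n}X_{i,(j,k)}$ is a sum of three contributions, one from each type. The following estimates are uniform in $\ell$. The number of type I observations is $\ell+O_P(\sqrt d)$. When it is at most $3d$, some $k$ has only positive signs on these observations, except with probability at most $\exp(-2^d)$. So type I contributes $\ell+O_P(\sqrt d)$. Type II contributes $O_P(\sqrt d)$.

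There are $n-2d+O_P(\sqrt d)$ observations of type III. Their contribution is therefore within $O_P(\sqrt d)$ of the maximum $F$ of $2^d$ independent sums of $n-2d$ signs. Flipping a sign changes $F$ by at most $2$. It changes $F$ only if the sum containing that sign is the unique maximizer before or after the flip, which has probability at most $2^{1-d}$. Thus $\sum_l\|D_lF\|^2\le8n$ and $\|D_lF\|\ge2^{(d-1)/2}\Ep|D_lF|$. Lemma \ref{lem:tools}(ii) gives $\Var(F)\le Cn/d=O(d)$.

Let $a=\Ep F$, so that $0\le a\le\sqrt{2nd\log2}<0.4n$. We have shown that for some constant $b_0$, all large $n$ and all $\ell\in[d,2d]$,
\begin{equation}\label{eq:S}
\Pr(|S-a-\ell|>b_0\sqrt d)\le\alpha/2.
\end{equation}
No coordinate is constant over the sample, except with probability at most $2^{5d+1-n}$. Off this event, $T=t(S/\sqrt n)$, where $t(x)=x(1-x^2/n)^{-1/2}$ has derivative at least one.

Let $P_n$ have $\ell=d$, and let $Q_n$ have $\ell=d+b\sqrt d$ with $b=2b_0+5M$. By \eqref{eq:S}, for large $n$ we have $c_{P_n}(\alpha)\le t((a+d+b_0\sqrt d)/\sqrt n)$ and
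\[
\Pr_{Q_n}\big(T\ge c_{P_n}(\alpha)+5M\sqrt{d/n}\big)\ge3/4.
\]
Note that $5\sqrt d>\sqrt{n\wedge\log p}$ for large $n$. The $\chi^2$-divergence between the two laws of the type is $2b^2/n$. Hence the likelihood ratio of $2n$ observations has second moment at most $e^{4b^2}$ under $P_n$. The event in the statement of the theorem therefore has vanishing probability under $Q_n$ as well, and the conclusion follows. \qed

\subsection{Proof of Theorem \ref{thm:alg}}\label{app:alg}
The laws in the theorem satisfy \eqref{eq:cond} with $\eta=2B\sqrt{L/n}\to0$. Define $\cA(c,h)$ and $\cB(c)$ within this class, and set $\phi_{c,h}=1$ for $c>\bar c$. We apply Lemma \ref{lem:search} with mesh $\epsilon/3$, $\gamma=\epsilon/2$ and a large constant $\bar h$. It then suffices to construct, for fixed $h$, a polynomial-time test whose errors are eventually below any prescribed positive number, uniformly in $c\le\bar c$ and in $P$. Below, $C$ may also depend on $B,h,\gamma,\delta$, and all limits are uniform in $c$ and $P$. Let $\psi$ be as in Lemma \ref{lem:rep} and let $\theta=\Ep\psi$.

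{\bf Step 1} (The test). For a statistic $G$ of $k\le l$ observations, let $U_lG$ be its average over all ordered $k$-tuples of distinct observations from $X_1^l$. For symmetric $G$, define its jackknife value at $x$ by
\[
\cJ G(X_1^k;x)=\frac1{\sqrt n}\sum_{i\le k}\{G(X_1,\dots,X_{i-1},x,X_{i+1},\dots,X_k)-G(X_1^k)\}.
\]
When $x$ is omitted, it is $X_{k+1}$. Given a polytope $\cW$ and an integer $t$, run the rule of Lemma \ref{lem:tools}(iv) on $x_i=X_{k+i}$ and $y_i=\cJ G(X_1^k;X_{k+i})$ for $i\le t$, and put
\[
\cR_{t,\cW}G=U_{k+t}\Big[\frac{\sqrt n}t\sum_{i\le t}\hat w_i^TX_{k+i}\Big].
\]
We use $\cW^+=\{w\ge0:|w|_1\le1/h\}$ and $\cW^\pm=\{w:|w|_1\le(n/L)^{1/4}\}$, with $\Lambda=B\max_{w\in\cW}|w|_1$. The test depends on a number $a\in(0,1/2]$ and a polynomial $\Gamma(x)=\sum_{r=0}^{r_0}\Gamma_rx^r$, both fixed and chosen in Step 5. Let $m_0=\lfloor\delta n/5\rfloor$, $m_1=\lfloor m_0/(2r_0)\rfloor$ and $k_r=n+m_0+2rm_1$.

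\begin{algorithm}[Jackknife regression test]\
\begin{enumerate}
\item[1.] Let $G_0=U_{k_0}\psi$, and let $G_{r+1}=\cR_{m_1,\cW^\pm}(U_{k_r+m_1}G_r)$ for $r<r_0$.
\item[2.] Let $\hat u=\sum_r\Gamma_rU_{n+3m_0}G_r$ and $\hat\theta=U_{n+4m_0}\psi-\cR_{m_0,\cW^+}\hat u$.
\item[3.] Let $I=1\{\hat\theta>\alpha+\gamma/2\}$ and $F_l=U_lI$. Draw $l$ uniformly from the integers in $(n+4m_0,n+5m_0]$, and return $\phi=1\{F_l^a\le1/2\}$.
\end{enumerate}
\end{algorithm}

In Steps 2--4 we assume that $P$ is binding.

{\bf Step 2} (Effect of one regression). Let $G=\sum_dG^{(d)}$ be the Hoeffding decomposition by degree, and let $\Ep_i$ integrate out $X_i$. Put
\[
\cN G=\sum_i(G-\Ep_iG)=\sum_ddG^{(d)}.
\]
For symmetric $G$ of $k$ observations, $\cJ G=(k+1)n^{-1/2}(U_{k+1}G-G)$. So $U_l$ and $\cJ$ commute with $\cN$. From $\|U_lG^{(d)}\|^2=\binom kd\binom ld^{-1}\|G^{(d)}\|^2$ we get
\begin{equation}\label{eq:hoef}
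\|U_lG^{(d)}\|^2\le(k/l)^d\|G^{(d)}\|^2,\qquad\|\cJ G\|^2=\frac{k+1}n\sum_dd\|G^{(d)}\|^2.
\end{equation}
Now $\bar y=\Ep[y_i\mid X_1^k]=-\cN G/\sqrt n$ and $U_{k+t}y_i=0$. Therefore
\[
\cR_{t,\cW}G-\cN U_{k+t}G=U_{k+t}\Big[\frac{\sqrt n}t\sum_{i\le t}(\hat w_i^TX_{k+i}-y_i+\bar y)\Big].
\]
Since $\mu=0$, the summands are martingale differences, with second moments at most $\|\hat w_i^TX_{k+i}-y_i\|^2$. Let $\cL(\cW)\subset L^2$ be the set of variables $w(X_1^k)^TX_{k+1}$ with $w(\cdot)\in\cW$. For $t\asymp n$ and either of our polytopes, $\Lambda^2\log(2p)/t\to0$. So Lemma \ref{lem:tools}(iv) gives
\begin{equation}\label{eq:reg}
\|\cR_{t,\cW}G-\cN U_{k+t}G\|\le C\sqrt{n/t}\ \mathrm{dist}(\cJ G,\cL(\cW))+o(1).
\end{equation}

{\bf Step 3} (The regressions fit). Let $n+m_0\le k\le2n$ and $u_k=\sum_{d\ge1}U_k\psi^{(d)}/d$, so that $\cN u_k=U_k\psi-\theta$. We claim that for each fixed $r\ge0$,
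\begin{equation}\label{eq:fit}
\mathrm{dist}(\cJ u_k,\cL(\cW^+))\to0,\qquad\mathrm{dist}(\cJ\cN^rU_k\psi,\cL(\cW^\pm))\to0.
\end{equation}
Let $V_i=\Ep[\psi\mid X_1^i]-\Ep[\psi\mid X_1^{i-1}]$. Form $\bar V_i$ by putting $X_{k+1}$ in the last argument of $V_i$ and applying $U_k$ to the other arguments. Write $\psi^{(d)}=\sum_{|S|=d}\varphi_d(X_S)$, and form $\bar\varphi_d$ from $\varphi_d$ in the same way. Then
\[
U_{k+1}\varphi_d-U_k\varphi_d=\frac d{k+1}(\bar\varphi_d-U_k\varphi_d),\qquad\bar V_i=\sum_{d\ge1}\binom{i-1}{d-1}\bar\varphi_d.
\]
Since $\sum_{i\le n}\binom{i-1}{d-1}=\binom nd$, it follows that
\[
\sqrt n\,\cJ u_k=\sum_{i\le n}\bar V_i-(U_k\psi-\theta).
\]
By \eqref{eq:rep}, $V_i=w_i^TZ_i/(h\sqrt n)+R_i$, where $\sum_i\|R_i\|^2=\|R\|^2$. As $Z_{ij}=X_{ij}/\sigma_j$ and $\sigma_j\ge1$, the first distance in \eqref{eq:fit} is at most $\|R\|+n^{-1/2}\to0$.

For the second distance, note that $\cJ\cN^rU_k\psi=\cN^{r+1}\cJ u_k$. The operator $e^{-\tau\cN}$ averages over resampling each observation independently with probability $1-e^{-\tau}$. It is a contraction, and it maps $\cL(\cW^+)$ into itself because $\mu=0$. The radius of $\cW^\pm$ diverges. So for fixed $\tau>0$, the distance from $\{(1-e^{-\tau\cN})/\tau\}^{r+1}\cJ u_k$ to $\cL(\cW^\pm)$ tends to zero. By \eqref{eq:hoef}, this variable differs from $\cN^{r+1}\cJ u_k$ by $O(\tau)$ in $L^2$, uniformly over large $n$. Letting $\tau\to0$ proves \eqref{eq:fit}.

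{\bf Step 4} (Accuracy of $\hat\theta$). By \eqref{eq:hoef}, the operators $\cJ U_l$ and $\cN U_l$ are uniformly bounded on symmetric statistics of $k$ observations when $l\le2n$ and $l-k\asymp n$. Thus \eqref{eq:reg}, \eqref{eq:fit} and induction on $r$ give
\[
\|G_r-\cN^rU_{k_r}\psi\|\to0,\qquad r\le r_0.
\]
The measure on the positive integers with masses $d^2(1+\delta/2)^{-d}$ has an exponential moment, so polynomials are dense in its $L^2$ space. Approximating $d\mapsto1/d$, for any $\beta>0$ we can choose $\Gamma$ with
\[
\sup_{d\ge1}|d\,\Gamma(d)-1|(1+\delta/2)^{-d/2}\le\beta.
\]
For $k=n+3m_0$, \eqref{eq:hoef} then gives $\|\cJ(\hat u-u_k)\|+\|\cN(\hat u-u_k)\|\le C\beta+o(1)$. One more application of \eqref{eq:reg} and \eqref{eq:fit} yields $\|\hat\theta-\theta\|\le C\beta+o(1)$, where $C$ does not depend on $\Gamma$. On $\cB(c)$ we have $\theta\le\alpha$, so
\begin{equation}\label{eq:errB}
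\Pr(\phi=0)\le2^{1/a}\Ep I\le C2^{1/a}\beta^2+o(1).
\end{equation}

{\bf Step 5} (Error under the composite null). Let $P\in\cA(c,h)$. The regressions need not fit under this law. However, the weights in the last regression are nonnegative and $\mu\le0$. Replacing $X_{k+i}$ by $X_{k+i}-\mu$ in its fitted values can thus only lower $\hat\theta$. Together with \eqref{eq:rep}, this gives
\[
\hat\theta\ge\theta+\Xi,\qquad\Xi=U_{n+4m_0}\Big[\sum_{i\le n+4m_0}\xi_i+R\Big],
\]
where the $\xi_i=\xi_i(X_1^i)$ are martingale differences bounded by $C/\sqrt n$. Here and below, $C$ depends on neither $a$ nor $\Gamma$. In particular $\|\Xi\|\le C$.

Since $\theta\ge\alpha+\gamma$, we have $\gamma/2\le-\Xi+I(|\Xi|+1)$. Multiply by the symmetric statistic $\Phi_l=1-F_l^a$, and note that $\Ep[\Phi_lI]=\Ep[\Phi_lF_l]\le a$. This gives
\[
(\gamma/2)\Ep\Phi_l\le|\Ep[\Phi_l\Xi]|+C\sqrt a.
\]
Exchanging $X_i$ and $X_l$ shows that $\Ep[\Phi_l\xi_i]=\Ep[(\Phi_l-\Phi_{l-1})\xi_i(X_1^{i-1},X_l)]$. Hence
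\[
|\Ep[\Phi_l\Xi]|\le C\sqrt n\,\Ep|F_{l-1}^a-F_l^a|+o(1).
\]
Let $b_l=F_l^a+aF_l^{a-1}(F_{l-1}-F_l)-F_{l-1}^a\ge0$. If $F_l=0$, then $F_{l-1}=0$ and we set $b_l=0$. Since $(F_l)$ is a reverse martingale, $\sum_l\Ep b_l\le1$. With $z=F_{l-1}/F_l$,
\[
b_l=aF_l^a\int_1^z(1-x^{a-1})\,dx,\qquad F_{l-1}^a-F_l^a=aF_l^a\int_1^zx^{a-1}\,dx.
\]
So $|F_{l-1}^a-F_l^a|$ is at most $C\sqrt{ab_l}$ if $z\in[1/2,2]$, and at most $Cb_l$ otherwise. Averaging over the $m_0$ values of $l$, we obtain
\[
\Pr(\phi=1)\le\frac2{m_0}\sum_l\Ep\Phi_l\le C\sqrt a+C\sqrt n\Big(\sqrt{\frac a{m_0}}+\frac1{m_0}\Big)+o(1)\le C\sqrt a+o(1).
\]
Choose $a$ to make this small, and then choose $\beta$, and with it $\Gamma$, to make \eqref{eq:errB} small.

{\bf Step 6} (Running time). Replace each average $U_l$ by an average over $n^6$ independent random permutations, with fresh randomness in every evaluation. The recursion has bounded depth and polynomial branching, so the running time is polynomial. Let $G_r$, $\hat u$ and $F_l$ now denote the conditional means of the randomized versions given the data. These are symmetric statistics. Every quantity that is averaged is $O(n)$, so each evaluation has an $L^2$ error of $O(n^{-2})$, and each response $y_i$ has an error of $o(1)$. The weights $\hat w_i$ remain predictable, so \eqref{eq:reg} still holds. In Step 5, the simulation error of $\hat\theta$ is absorbed into $R$. The simulation error of $F_l$ only moves the threshold $1/2$ within $[1/4,3/4]$, except with probability $o(1)$. Thus only the constants change. \qed

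\subsection{Proof of Theorem \ref{thm:power}}
Assume $\Delta\le1$. Apply Chebyshev's inequality given $X_1^n$, together with Lemma \ref{lem:basic}. With probability at least $1-\gamma-n^{-4}$, we have $\sqrt n|\check\mu_{\hat\jmath}-\mu_{\hat\jmath}|/\hat\sigma_{\hat\jmath}\le2\omega$, and so
\[
\sqrt n(\hat\mu_{\hat\jmath}-\mu_{\hat\jmath})/\hat\sigma_{\hat\jmath}\le\check c\le T^0+4\omega.
\]
Under $H_0$ the left side is at least $T$. The tests based on $\hat c$ and $\tilde c$ then agree, which proves the first assertion.

Apply \eqref{eq:conc} to the recentered law, with $c=c_P(\alpha)$ and $h=\omega$. It gives $\Pr(T^0\ge c_P(\alpha)+\omega)\le C(\gamma+\eta^2)$, which proves the second assertion.

Finally, let $j$ maximize $\mu_j/\sigma_j$. We have $\Pr(\sqrt n\bar Z_j<-\omega)\le\gamma$ and $\Pr(s_j>1+\gamma)\le C\eta^2/\gamma^2\le C\Delta$. On $\Omega_0$ and outside these two events,
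\[
T\ge(\sqrt n\mu_j/\sigma_j-\omega)/(1+\gamma)>c_P(\alpha)+5\omega.
\]
The last assertion follows. \qed

\begin{thebibliography}{99}

\bibitem{AS20} Austern, M. and Syrgkanis, V. (2020). Asymptotics of the empirical bootstrap method beyond asymptotic normality. arXiv:2011.11248.

\bibitem{BSS22} Bai, Y., Santos, A. and Shaikh, A. (2022). A two-step method for testing many moment inequalities. \emph{J. Bus. Econom. Statist.} 40.

\bibitem{CC26} Chernozhukov, V. and Chetverikov, D. (2026). High-dimensional moderate deviations and Gaussian bootstrap over rectangles. arXiv:2612.11551.

\bibitem{CCK13} Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41.

\bibitem{CCK19} Chernozhukov, V., Chetverikov, D. and Kato, K. (2019). Inference on causal and structural parameters using many moment inequalities. \emph{Rev. Econ. Stud.} 86. arXiv:1312.7614.

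\bibitem{CCKK22} Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50.

\bibitem{CCKK26} Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem{CT09} Ciliberto, F. and Tamer, E. (2009). Market structure and multiple equilibria in airline markets. \emph{Econometrica} 77.

\bibitem{DZ20} Deng, H. and Zhang, C.-H. (2020). Beyond Gaussian approximation: bootstrap for maxima of sums of independent random vectors. \emph{Ann. Statist.} 48.

\bibitem{DL91} Donoho, D. and Liu, R. (1991). Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19.

\bibitem{GH11} Galichon, A. and Henry, M. (2011). Set identification in models with multiple equilibria. \emph{Rev. Econ. Stud.} 78.

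\bibitem{K14} Kane, D. (2014). The average sensitivity of an intersection of half spaces. \emph{Res. Math. Sci.} 1.

\bibitem{KW97} Kivinen, J. and Warmuth, M. (1997). Exponentiated gradient versus gradient descent for linear predictors. \emph{Inform. and Comput.} 132.

\bibitem{KP24} Kock, A.~B. and Preinerstorfer, D. (2024). Enhanced power enhancements for testing many moment equalities: beyond the $2$- and $\infty$-norm. arXiv:2407.17888.

\bibitem{KB19} Koning, N. and Bekker, P. (2019). Exact testing of many moment inequalities against multiple violations. arXiv:1904.12775.

\bibitem{Kraft55} Kraft, C. (1955). Some conditions for consistency and uniform consistency of statistical procedures. \emph{Univ. California Publ. Statist.} 2.

\bibitem{LM26} Lopes, M. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

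\bibitem{LvdL18} Luedtke, A. and van der Laan, M. (2018). Parametric-rate inference for one-sided differentiable parameters. \emph{J. Amer. Statist. Assoc.} 113.

\bibitem{M08} Montanari, A. (2008). Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19.

\bibitem{OST22} O'Donnell, R., Servedio, R. and Tan, L.-Y. (2022). Fooling polytopes. \emph{J. ACM} 69.

\bibitem{RLTV08} Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2.

\bibitem{RVR16} Russo, D. and Van Roy, B. (2016). An information-theoretic analysis of Thompson sampling. \emph{J. Mach. Learn. Res.} 17.

\bibitem{SZ26} Su, Z.-Y. and Zhao, Y.-K. (2026). Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.

\bibitem{T94} Talagrand, M. (1994). On Russo's approximate zero-one law. \emph{Ann. Probab.} 22.

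\end{thebibliography}

\end{document}
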